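\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\begin{document}

\begin{center}
\large\bf A short proof of birational rigidity\\
for Fano-Mori fibre spaces with the $K^2$-condition
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
{\small We give a short proof of Pukhlikov's theorem on birational rigidity of Fano-Mori fibre spaces over a base of arbitrary dimension. Supermaximal singularities, the graph of a resolution and the weighted count of multiplicities are replaced by one local inequality, whose hypotheses are preserved by a blow up. The $K$-condition turns out to be unnecessary.

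Bibliography: 17 titles.}
\end{quote}

\begin{flushleft}
14E05, 14E07
\end{flushleft}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} In \cite[Theorem 0.1]{P17} Pukhlikov showed that a Fano-Mori fibre space is birationally rigid if its fibres satisfy three bounds on multiplicities and it is sufficiently twisted over the base. We give a simpler proof of that theorem.

We work over $\C$. Varieties are irreducible and reduced, and fibres are scheme-theoretic. A point is a {\it quadratic singularity of rank} $r$ if near it the variety is a hypersurface in a non-singular variety, with an equation that starts with a quadratic form of rank $r$. Let us call a variety $X$ {\it admissible} if all its singular points are quadratic of rank at least 4 and $\codim(\Sing X\subset X)\geqslant 4$. An admissible variety is normal and Gorenstein.

A {\it Fano-Mori fibre space} is a surjective morphism $\pi\colon V\to S$ of projective varieties with fibres of dimension $M$, where $S$ is non-singular, $V$ is factorial and terminal, $-K_V$ is $\pi$-ample and
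$$
\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S.
$$
Since $V$ is Cohen-Macaulay, $\pi$ is flat. Degrees of cycles on a fibre $F$ are computed with respect to $-K_V|_F=-K_F$. The conditions of \cite{P17} on a fibre are the following.
\begin{itemize}
\item[($h$)] $\mult_oY\leqslant 4\deg Y/\deg F$ for all subvarieties $Y\subset F$ of codimension 2 and all points $o$.
\item[($hd$)] $\mult_Y\Delta\leqslant n$ for all mobile linear systems $\Delta\subset|-nK_F|$ and all subvarieties $Y\subset F$ of codimension 2.
\item[($v$)] $\mult_oY\leqslant 2\deg Y/\deg F$ for all prime divisors $Y\subset F$ and all points $o$.
\end{itemize}
Set $H_F=(-K_V\cdot F)$. The {\it $K^2$-condition} requires that, for a general member $\overline C$ of any mobile family of curves sweeping out $S$, none of the classes
$$
N(K_V^2\cdot\pi^{-1}(\overline C))-H_F,\qquad N\geqslant 1,
$$
is rationally equivalent to an effective cycle. Finally, a {\it rationally connected fibre space} is a surjective morphism $\pi'\colon V'\to S'$ of projective varieties, $\dim V'>\dim S'$, with rationally connected base and general fibre.

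{\bf Theorem 0.1.} {\it Let $\pi\colon V\to S$ be a Fano-Mori fibre space with $M\geqslant 4$ that satisfies the $K^2$-condition. Suppose that each fibre is an admissible variety satisfying $(h)$, $(hd)$ and $(v)$. Then for every rationally connected fibre space $\pi'\colon V'\to S'$ and every birational map $\chi\colon V\dashrightarrow V'$ there is a dominant rational map $\beta\colon S\dashrightarrow S'$ with $\pi'\circ\chi=\beta\circ\pi$.}

This is \cite[Theorem 0.1]{P17} with one of its hypotheses, the $K$-condition, omitted.\vspace{0.3cm}

{\bf 0.2. A local inequality.} For a prime divisor $E$ over $X$ let $a(E,X)$ be its discrepancy. For $\Q$-Cartier $\Q$-divisors $D_1,D_2$ set
$$
\ord_E(D_1,D_2)=\min(\ord_ED_1,\ord_ED_2).
$$
From now on cycles may have rational coefficients.

{\bf Theorem 0.2.} {\it Let $D_1,D_2$ be effective $\Q$-Cartier $\Q$-divisors without common components on an admissible variety $X$. Write
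$$
(D_1\cdot D_2)=Z_0+Z_1+\dots+Z_r,
$$
where the cycles $Z_j$ are effective and, for $j\geqslant 1$, the cycle $Z_j$ is supported on an effective Cartier divisor $T_j$. Let $E$ be a prime divisor over $X$ with centre $B$. If $B$ is not a component of $Z_0$ and $\mult_BZ_0\leqslant 4$, then}
\begin{equation}\label{local}
\ord_E(D_1,D_2)\leqslant a(E,X)+\frac14\sum_{j=1}^r\mult_BZ_j\cdot\ord_ET_j.
\end{equation}

For $r=0$ this is the $4n^2$-inequality. The divisors $T_j$ may be singular or non-reduced, may have common components, and may be of any number. This freedom makes the proof short. After the blow up of $B$ the new part of the intersection lies on the exceptional divisor, which we simply add to the list as $T_{r+1}$. The step of the induction then comes down to $(\nu-2)^2\geqslant 0$.\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} In \S 1 we deduce Theorem 0.1 from Theorem 0.2, which is proved in \S 2. The deduction uses the following property of the fibres:
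\begin{itemize}
\item[($p$)] every divisor on $F$ is $\Q$-linearly equivalent to a rational multiple of $K_F$.
\end{itemize}
In \cite[Subsection 1.2]{P17} the stronger equality $\Pic F={\mathbb Z}K_F$ for the (factorial) fibres is treated as a part of the setting. With that convention our proof ends with \S 2. As the equality is not listed among the hypotheses of the theorem, we check in \S 3 that ($p$) follows from them.

No result of the theory of birational rigidity is assumed. In \S\S 1 and 2 we use resolution of singularities, basic intersection theory \cite{Fu} and two standard facts.

{\it Zariski's lemma} \cite[Lemma 2.45]{KM}. Let $Y\to X$ be a dominant morphism of varieties, with $Y$ normal, and $E\subset Y$ a prime divisor. Blow up the closure of the image of $E$ in $X$, then the closure of its image in the new variety, and so on. After finitely many steps the image has codimension at most 1.

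{\it Free curves} \cite[II.3 and IV.1.9]{Ko}. A non-constant morphism $g\colon\PP^1\to Y$ to a non-singular projective variety is free if $g^*T_Y$ is globally generated; then $\deg g^*K_Y<0$. A uniruled $Y$ carries a free curve. The deformations of a free curve sweep out a dense subset of $Y$, and a general one misses any given closed subset of codimension at least 2.\vspace{0.3cm}

{\bf 0.4. Historical remarks.} The proof in \cite{P17} extends Pukhlikov's method for fibrations over $\PP^1$, see \cite[Chapter 5]{P13} and \cite[\S 1]{P04}. It first excludes the maximal singularities that cover the base, and then selects a supermaximal one among the others. The resolution of that singularity gives an oriented graph and a system of equalities for multiplicities. These are summed with weights compatible with the graph, and a quadratic form is minimized on a hyperplane. None of these steps is needed below. We know of no other proof of the theorem: the later papers \cite{P22,P23} on higher-dimensional bases use the linear technique, which makes different assumptions on the fibres.

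Several ingredients of our argument are taken from earlier work. The modification of the base and the use of rational curves in the fibres of $\pi'$ come from \cite{P15,P17}. The formula for the intersection after one blow up (Lemma 2.1 (iii)) is the starting point of counting multiplicities \cite[Chapter 2]{P13}. The stability of quadratic singularities (Lemma 2.1 (i)) is from \cite{EP,P15,P17}. We include proofs of all of them. Over $\PP^1$ it is known that the $K^2$-condition makes the $K$-condition redundant \cite[Remark 1.1]{P04}.

The closest predecessor of Theorem 0.2 is Corti's inequality for the horizontal and vertical parts of a self-intersection on a non-singular threefold \cite[Theorem 3.12]{Co}. The idea of subtracting multiples of fibres from the boundary is also his, and he proves the underlying inequality for surfaces \cite[Theorem 3.1]{Co} by induction on the number of blow ups. His route from surfaces to threefolds is inversion of adjunction. Related inequalities at quadratic points were obtained in \cite{EP,KOPP} by means of the graph. What we add is the form (\ref{local}) of the inequality, for which the induction runs directly, in every dimension and at singular and non-singular centres alike.

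\section{Reduction to the local inequality}

In this section we prove Theorem 0.1, assuming the results of \S 2 and the property ($p$). Subsection 1.1 contains an elementary lemma. In Subsection 1.2 we modify the base and choose a pencil, and in Subsection 1.3 we apply Theorem 0.2 to its self-intersection. In Subsection 1.4 we intersect the resulting inequality with a rational curve.\vspace{0.3cm}

{\bf 1.1. A remark on multiplicities and quadratic singularities.} The following lemma allows us to pass from a fibre to the total space.

{\bf Lemma 1.1.} {\it Let $X$ be a variety and $Y\subset X$ a subscheme of pure codimension $q$, given near a point $o\in Y$ by $q$ equations.

{\rm (i)} We have $\mult_oX\leqslant\mult_o[Y]$, where $[Y]$ is the cycle of $Y$.

{\rm (ii)} If $Y$ is non-singular at $o$, then so is $X$. If $o\in Y$ is a quadratic singularity of rank at least $4$, then $o\in X$ is either non-singular or quadratic of rank at least $4$.}

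{\bf Proof.} (i) For a local ring $({\cal O},{\mathfrak m})$ and $t\in{\mathfrak m}$ the exact sequence
$$
{\cal O}/{\mathfrak m}^l\stackrel{t}{\longrightarrow}{\cal O}/{\mathfrak m}^{l+1}\longrightarrow{\cal O}/(t,{\mathfrak m}^{l+1})\longrightarrow 0
$$
shows that the length of ${\cal O}/(t,{\mathfrak m}^{l+1})$ is at least that of ${\mathfrak m}^l/{\mathfrak m}^{l+1}$. So an equation that lowers the dimension does not lower the multiplicity. Apply this $q$ times.

(ii) We have $\dim T_oX\leqslant\dim T_oY+q$, which gives the first claim. If $o\in Y$ is quadratic and $o\in X$ is singular, then equality holds. In that case $X$ is locally a hypersurface in a non-singular variety, in which the $q$ equations cut out a non-singular subvariety of codimension $q$. The equation of $Y$ in this subvariety is the restriction of the equation of $X$, and restriction does not raise the rank of a quadratic form. Q.E.D.

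In particular, for any morphism $S^+\to S$ from a non-singular variety, $V\times_SS^+$ is an admissible variety, because it is flat over $S^+$ with admissible fibres.\vspace{0.3cm}

{\bf 1.2. Modification of the fibre space.} We may replace $V'$ by a resolution, so let $V'$ be non-singular. Identify $\C(V)$ with $\C(V')$ by means of $\chi$. We have to show that $\C(S')\subset\C(S)$. Suppose that there is a function $u\in\C(S')\setminus\C(S)$.

A prime divisor on $V'$ whose image in $S$ has codimension at least 2 is contracted by $\chi^{-1}$, so there are finitely many such divisors. Apply Zariski's lemma to each of them, and take a non-singular projective model $S^+\to S$ that dominates all the resulting models of $S$. Then
\begin{itemize}
\item[$(*)$] the image in $S^+$ of every prime divisor on $V'$ has codimension at most 1.
\end{itemize}
Let $X=V\times_SS^+$, with the projection $\rho\colon X\to S^+$, and let $H$ be the pull back of $-K_V$ to $X$. The relative canonical class commutes with base change, so that
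$$
K_X\sim-H+\rho^*R,\qquad R=K_{S^+/S}\geqslant 0.
$$

As the fibres are irreducible and reduced, a divisor on $X$ with no component covering $S^+$ is pulled back from $S^+$. The divisors of zeros and poles of $u$ on $X$ differ from the pull backs of those on $V$ by divisors of this kind. Hence they are Cartier, and their common class lies in $nH+\rho^*\Pic S^+$ for some $n$. Here $n>0$, because $u$ is not constant on a general fibre. Dividing the two divisors by $n$, we get effective $\Q$-divisors without common components
$$
D_1\sim_\Q D_2\sim_\Q H+\rho^*A,\qquad A\in\Pic S^+\otimes\Q.
$$\vspace{0.1cm}

{\bf 1.3. The self-intersection of the pencil.} Set $Z=(D_1\cdot D_2)$. After removing from $S^+$ a closed subset of codimension at least 2, and from $X$ its preimage, we may assume that every component of $Z$ is flat over its image, and that this image is either $S^+$ or a non-singular prime divisor. Indeed, a component covering $S^+$ is flat over all points of codimension at most 1, and a component covering a divisor is generically flat over it. We keep the symbols $S^+$ and $X$ for the smaller varieties. By $(*)$, the birational map $\psi\colon V'\dashrightarrow X$ is regular on an open set $U\subset V'$ whose complement has codimension at least 2.

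Write $Z=Z_0+Z_1+\dots+Z_r$, where the components of $Z_0$ cover $S^+$ and those of $Z_j$, $j\geqslant 1$, cover a prime divisor $\overline T_j$. Let $Z_{j,s}$ be the cycle of the fibre of $Z_j$ over a point $s$ of its image. By flatness its degree does not depend on $s$. Taking $s$ general, we find that $\deg Z_{0,s}=\deg F$. For $j\geqslant 1$ set
$$
\lambda_j=\frac{\deg Z_{j,s}}{\deg F},\qquad\mbox{and let}\quad\Lambda=\sum_{j=1}^r\lambda_j\overline T_j.
$$

{\bf Proposition 1.1.} {\it Every prime divisor $E$ over $X$ satisfies the inequality}
$$
\ord_E(D_1,D_2)\leqslant a(E,X)+\tfrac12\ord_E\rho^*\Lambda.
$$

{\bf Proof.} By Lemma 1.1 (i) and the conditions ($h$) and ($v$), at every point $o\in X$ we have
$$
\mult_oZ_0\leqslant 4,\qquad\mult_oZ_j\leqslant 2\lambda_j\quad(j\geqslant 1).
$$
If the centre $B$ of $E$ is not a component of $Z_0$, apply Theorem 0.2 with $T_j=\rho^*\overline T_j$.

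Otherwise $B$ has codimension 2 and covers $S^+$. On a general fibre $F$ the divisors $nD_1$ and $nD_2$ span a mobile pencil in $|-nK_F|$. The condition ($hd$) for a component of $B\cap F$ shows that $\mult_BD_i\leqslant 1$ for $i=1$ or $i=2$. Since $B\not\subset\Sing X$, this implies that $\ord_ED_i\leqslant a(E,X)$; see Remark 2.1. Q.E.D. for the proposition.\vspace{0.3cm}

{\bf 1.4. End of the proof of Theorem 0.1.} Let $nD'$ be the divisor of poles of $u$ on $V'$. Summing over the prime divisors $E\subset U$, we have
$$
K_U\sim\psi^*K_X+\sum a(E,X)E,\qquad D'|_U=\psi^*D_2-\sum\ord_E(D_1,D_2)E.
$$
By Proposition 1.1 there is therefore an effective $\Q$-divisor $\Xi$ on $U$ such that
\begin{equation}\label{adjoint}
(K_{V'}+D')|_U\sim_\Q\psi^*\rho^*\left(R+A-\tfrac12\Lambda\right)+\Xi.
\end{equation}

Take a free curve in a general fibre of $\pi'$. The normal bundle of that fibre is trivial, so the curve is free on $V'$ as well. Let $g\colon\PP^1\to V'$ be a general deformation of it. Its image lies in $U$ and is not contained in the support of $\Xi+\psi^*\rho^*(R+\Lambda)$. It is contracted by $\pi'$ to a general point of $S'$, where $u$ is regular, so it does not meet $D'$. Set $f=\rho\circ\psi\circ g\colon\PP^1\to S^+$. Since $\deg g^*K_{V'}<0$, the relation (\ref{adjoint}) gives
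\begin{equation}\label{positive}
b=\deg f^*(\Lambda-2A)>0.
\end{equation}
In particular, $f$ is not constant. It passes through a general point of $S^+$, so its image $\overline C$ in $S$ is a curve, and is a general member of a family sweeping out $S$.

Now restrict $Z$ to $W=X\times_{S^+}\PP^1=V\times_S\PP^1$, that is, apply the Gysin map $f^!$, which commutes with Chern classes and flat pull backs \cite[Chapter 6]{Fu}. All fibres of $W\to\PP^1$ are linearly equivalent, so that
$$
f^!Z\sim_\Q(H^2\cdot W)+2(\deg f^*A)H_F.
$$
On the other hand, by flatness $f^!Z_0$ is effective, and for $j\geqslant 1$
$$
f^!Z_j=\sum_{t\in\PP^1}\ord_t(f^*\overline T_j)\,Z_{j,f(t)}\sim_\Q\lambda_j(\deg f^*\overline T_j)H_F,
$$
where the last equivalence holds by ($p$). Thus $(H^2\cdot W)-bH_F\sim_\Q f^!Z_0$. Pushing forward to $V$, we see that the class
$$
d\,(K_V^2\cdot\pi^{-1}(\overline C))-bH_F,\qquad d=\deg(\PP^1\to\overline C),
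$$
is $\Q$-effective. For a sufficiently large and divisible integer $l$, its $l$-th multiple is rationally equivalent to an effective integral cycle. The same is true of $(lb-1)H_F$, by (\ref{positive}) and the ampleness of $-K_F$. The sum of these two classes is $ld\,(K_V^2\cdot\pi^{-1}(\overline C))-H_F$, and this contradicts the $K^2$-condition. Q.E.D. for Theorem 0.1.

\section{Proof of the local inequality}

In Subsection 2.1 we describe the effect of one blow up, and in Subsection 2.2 we prove Theorem 0.2 by induction. From \S 1 we use only Lemma 1.1.\vspace{0.3cm}

{\bf 2.1. One blow up.} Let $X$ be admissible and $B\subset X$ a subvariety of codimension $k\geqslant 2$. Shrink $X$ around a general point of $B$, so that $B$ is non-singular and one of two cases occurs:
\begin{itemize}
\item $X$ is non-singular; then set $\mu=1$;
\item $X$ is a hypersurface in a non-singular variety and $B\subset\Sing X$, so that $k\geqslant 4$; then set $\mu=2$.
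\end{itemize}
Let $\varphi\colon X^+\to X$ be the blow up of $B$ and $G$ its exceptional Cartier divisor. The fibre $G_x$ over a point $x\in B$ is $\PP^{k-1}$ in the first case. In the second case it is the quadric of rank at least 4 in $\PP^k$ given by the quadratic part of the equation of $X$ at $x$. So $G$ is a prime divisor, and by adjunction
$$
K_{X^+}=\varphi^*K_X+\delta G,\qquad\delta=k-\mu.
$$
Note that $\delta=1$ if $k=2$, and $\delta\geqslant 2$ if $k\geqslant 3$.

For a cycle $\Theta$ on $G$ let $\deg\Theta$ be the degree of its general fibre $\Theta_x$ in the projective space. The class of a hyperplane is cut out by $-G$. So if $\dim\Theta=\dim B+e$ with $e\geqslant 0$, then $\varphi_*((-G)^e\cdot\Theta)=(\deg\Theta)B$, and the degree depends only on the class of $\Theta$ on $G$. For a cycle $\Gamma$ on $X$ let $\Gamma^+$ be its strict transform, the components contained in $B$ being dropped.

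{\bf Lemma 2.1.} {\it {\rm (i)} The variety $X^+$ is admissible.

{\rm (ii)} Let $B^+\subset G$ be a subvariety covering $B$. For effective cycles $\Theta$ on $G$ and $\Gamma$ on $X$ we have
$$
\mult_{B^+}\Theta\leqslant\deg\Theta,\qquad\mult_{B^+}\Gamma^+\leqslant\mult_B\Gamma.
$$

{\rm (iii)} Let $D_1,D_2$ be as in Theorem 0.2, $Z=(D_1\cdot D_2)$ and $\nu=\ord_G(D_1,D_2)$. Then the divisors $\widetilde D_i=\varphi^*D_i-\nu G$ are effective and have no common components, and
$$
(\widetilde D_1\cdot\widetilde D_2)=Z^++\Theta,
$$
where $\Theta$ is an effective cycle on $G$ with $\deg\Theta=\mult_BZ-\mu\nu^2$.}

{\bf Proof.} (i) The fibre $G_x$ is locally given in $X^+$ by $1+\dim B$ equations. Its singular points are quadratic of rank at least 4 and form a set of codimension at least 3 in $G_x$. By Lemma 1.1 (ii), the singular points of $X^+$ on $G$ are quadratic of rank at least 4 and form a set of codimension at least 3 in $G$, hence at least 4 in $X^+$.

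(ii) Take a general point $o\in B^+$ and set $x=\varphi(o)$. By Lemma 1.1 (i), $\mult_o\Theta\leqslant\mult_o\Theta_x\leqslant\deg\Theta$. For a subvariety $\Gamma\not\subset B$ we have $\deg(G\cdot\Gamma^+)=\mult_B\Gamma$ by the definition of multiplicity \cite[Section 4.3]{Fu}. Using Lemma 1.1 (i) again, we get
$$
\mult_o\Gamma^+\leqslant\mult_o(G\cdot\Gamma^+)\leqslant\mult_B\Gamma.
$$

(iii) Only the formula for the degree needs a proof. If $k\geqslant 3$, intersect the equality $(\widetilde D_1\cdot\widetilde D_2)=Z^++\Theta$ with $G$ and take degrees. The divisor $\widetilde D_i$ restricts to $\nu$ times the hyperplane class on $G_x$, and $\deg G_x=\mu$. Hence $\mu\nu^2=\mult_BZ-\deg\Theta$.

If $k=2$, the projection formula gives $\varphi_*(\widetilde D_1\cdot\widetilde D_2)=Z-\nu^2B$. This holds in the top-dimensional Chow group of $B\cup\Supp Z$, so it is an equality of cycles. Compare the coefficients of $B$. Q.E.D. for the lemma.\vspace{0.3cm}

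{\bf 2.2. End of the proof of Theorem 0.2.} We use induction on the number of successive blow ups of the centre of $E$ that are needed to make it a divisor. This number is finite by Zariski's lemma. Neither it nor the inequality (\ref{local}) changes when we shrink $X$ around a general point of $B$. If $B$ is a divisor, then $\ord_E(D_1,D_2)=0=a(E,X)$ and (\ref{local}) holds.

Let $B$ have codimension $k\geqslant 2$. Shrinking $X$, we may assume that every $T_j$ contains $B$ (the others disappear, together with their cycles $Z_j$) and that we are in the setting of Subsection 2.1. Set
$$
c_j=\tfrac14\mult_BZ_j\quad(j\geqslant 1),\qquad c=c_1+\dots+c_r.
$$
We have $\frac14\mult_BZ_0\leqslant\delta-1$. Indeed, for $k\geqslant 3$ the left hand side is at most 1 and $\delta\geqslant 2$, while for $k=2$ it vanishes, as $B$ is not a component of $Z_0$. Since $\frac14\nu^2\geqslant\nu-1$, Lemma 2.1 (iii) gives
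\begin{equation}\label{step}
\tfrac14\deg\Theta\leqslant\delta-1+c-\tfrac14\nu^2\leqslant\delta+c-\nu.
\end{equation}

On the admissible variety $X^+$ we have
$$
(\widetilde D_1\cdot\widetilde D_2)=Z_0^++Z_1^++\dots+Z_r^++\Theta.
$$
For $j\geqslant 1$ the cycle $Z_j^+$ is supported on the effective Cartier divisor $\varphi^*T_j-G$, and $\Theta$ is supported on $G$. The centre $B^+$ of $E$ lies in $G$, so it is not a component of $Z_0^+$. It covers $B$, so by Lemma 2.1 (ii) and (\ref{step})
$$
\mult_{B^+}Z_0^+\leqslant 4,\qquad\tfrac14\mult_{B^+}Z_j^+\leqslant c_j,\qquad\tfrac14\mult_{B^+}\Theta\leqslant\delta+c-\nu.
$$
The induction hypothesis therefore applies on $X^+$. With $\gamma=\ord_EG$, it gives
$$
\ord_E(D_1,D_2)-\nu\gamma\leqslant\bigl(a(E,X)-\delta\gamma\bigr)+\sum_{j=1}^rc_j(\ord_ET_j-\gamma)+(\delta+c-\nu)\gamma.
$$
The terms containing $\gamma$ cancel, and what remains is (\ref{local}). Q.E.D. for Theorem 0.2.

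{\bf Remark 2.1.} The same induction proves the well-known fact used in Proposition 1.1: {\it if the centre $B\not\subset\Sing X$ of $E$ has codimension at least $2$, and $D$ is an effective $\Q$-divisor with $\mult_BD\leqslant 1$, then $\ord_ED\leqslant a(E,X)$.} Indeed, $\varphi^*D=D^++(\mult_BD)G$ with $\mult_BD\leqslant\delta$, which settles the case $E=G$. Otherwise $\mult_{B^+}D^+\leqslant 1$ by Lemma 2.1 (ii), so by induction $\ord_ED\leqslant a(E,X^+)+\delta\ord_EG=a(E,X)$.

\section{Divisors on the fibres}

This section is needed only if the equality $\Pic F={\mathbb Z}K_F$ is not regarded as a part of the setting. The argument is the usual one on monodromy of divisor classes in a family of Fano varieties; compare \cite{CFST}.

{\bf Proposition 3.1.} {\it In the situation of Theorem 0.1, if a map $\chi$ exists, then every fibre of $\pi$ has the property $(p)$.}

{\bf Proof.} A variety fibred over a rationally connected base with rationally connected general fibre is rationally connected \cite{GHS}. So $V'$, $V$ and $S$ are rationally connected. Being non-singular and projective, $S$ is then simply connected \cite[Corollary 4.18]{De}.

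Admissible varieties are locally factorial, as are all local complete intersections that are non-singular in codimension 3 \cite[XI, 3.14]{SGA}. They have canonical singularities, by Theorem 0.2 with $D_1=D_2=0$. By Kawamata-Viehweg vanishing, $H^1({\cal O}_F)=H^2({\cal O}_F)=0$ for every fibre $F$.

As $\pi$ is flat and projective with integral fibres, the relative Picard scheme $P=\Pic_{V/S}$ exists and is separated, and its connected components are of finite type. By the two vanishings it is \'etale over $S$ (see \cite[9.4.8, 9.5.11, 9.5.19 and 9.6.20]{Kl}). For a non-singular curve $C\to S$ the variety $V\times_SC$ is admissible, hence locally factorial, so that line bundles extend to it from any open subset. By the valuative criterion the components of $P$ are proper over $S$. They are thus finite \'etale covers of $S$, and so each of them is a section of $P\to S$.

A divisor on a fibre $F$ is Cartier, and its class lies on one of these sections, say $\xi$. Over a finite extension of $\C(S)$ the section $\xi$ is represented by a line bundle. The norm of that bundle is a line bundle on the generic fibre of $\pi$ representing $m\xi$ for some $m\geqslant 1$. It extends to the factorial variety $V$. By the assumption on $\Pic V$, the section $m\xi$ agrees with a multiple of the section given by $K_V$ at the generic point of $S$, and hence everywhere. Restricting to $F$, we get ($p$). Q.E.D. for the proposition.

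\end{document}
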